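\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the asymptotics of Titchmarsh--Weyl functions
near the real axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Zhang recently proved that the high-energy expansions of
Titchmarsh--Weyl functions, for potentials with finitely many bounded
derivatives, hold in domains that approach the spectrum polynomially
fast. We give a short proof with the same hypotheses and the same
remainders. In the Schr\"odinger case it consists of Green's identity, a
Wronskian and the Cauchy--Schwarz inequality, applied to the truncated
Riccati series. Both Dirac cases, self-adjoint and non-self-adjoint,
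follow from the monotonicity of one explicit quadratic form. No
diagonalization or fixed-point argument is needed.
\end{abstract}

\section{Introduction}

Kotani's construction of the KdV flow \cite{Kotani} starts from the Weyl
functions of the initial potential, and requires their expansion along a
contour that closes in on the spectrum. Zhang \cite{Zhang} obtained this
expansion for every bounded potential with enough bounded derivatives,
together with its analogues for Dirac operators. Our aim is to prove
these results by a much shorter argument.

Let $q$ be real and bounded on $\mathbb R_+=[0,\infty)$. If $z$ is nonreal
or $z<-\|q\|_\infty$, the equation $-\psi''+q\psi=z\psi$ has a nonzero
solution $\psi\in L^2(\mathbb R_+)$, unique up to a factor. The
Titchmarsh--Weyl function is
\[
m_+^{\rm S}(0,z)=\psi'(0)/\psi(0).
\]

In a fixed nonreal sector its behaviour at infinity is classical; see
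Atkinson \cite{Atkinson}, Harris \cite{Harris} and Danielyan--Levitan
\cite{DL}, and Clark--Gesztesy \cite{CG} for Dirac systems. There only the
values of $q$ near $x=0$ matter. Hinton, Klaus and Shaw \cite{HKS} reached
the real axis when $q$ and its derivatives are integrable. Zhang's
theorems need no decay. They have since been used by Kotani, Wang, Xu and
Zhang \cite{KWXZ} to construct global flows for the cubic NLS equation,
and Kong, Kotani and Zhang \cite{KKZ} have applied the method of
\cite{Zhang} to potentials unbounded from below.

Fix integers $N\ge1$ and $0\le n\le N-1$, and an even function $\gamma_n$
with
\begin{equation}\label{gamma}
\alpha(1+|t|)^{-n}\le\gamma_n(t)\le\beta(1+|t|)^{-n},\qquad t\in\mathbb R,
\end{equation}
where $\alpha,\beta>0$. Put
\[
\Omega^{\rm S}_{n,+}=\{k:\Re k>\gamma_n(\Im k)\},\qquad
\Omega^{\rm D}_{n,\pm}=\{z:\pm\Im z>\gamma_n(\Re z)\}.
\]
The main result is Theorem~1 of \cite{Zhang}.

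\begin{theorem}\label{t1}
Let $q\in W^{N,\infty}(\mathbb R_+;\mathbb R)$, and define
\begin{equation}\label{recS}
c_1=-\frac q2,\qquad
c_{j+1}=\frac12\Bigl(c_j'+\sum_{\ell=1}^{j-1}c_\ell c_{j-\ell}\Bigr).
\end{equation}
Then, as $|k|\to\infty$ in $\Omega^{\rm S}_{n,+}$,
\[
m_+^{\rm S}(0,-k^2)=-k+\sum_{j=1}^{N-n-1}c_j(0)k^{-j}+O(|k|^{n-N}).
\]
\end{theorem}

This is the estimate which, combined with Kotani's theorem, gives global
solutions of the KdV hierarchy in \cite[Corollary~2]{Zhang}. That
deduction is unchanged, and we do not repeat it.

For complex $q$ on $\mathbb R$ and $\epsilon=\pm1$, consider the Dirac
operator
\[
i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\frac d{dx}
+\begin{pmatrix}0&q\\ \epsilon\overline q&0\end{pmatrix}.
\]
It is self-adjoint for $\epsilon=1$, and in general not for
$\epsilon=-1$. Its eigenvalue equation is
\begin{equation}\label{dirac}
f_1'=-izf_1+iqf_2,\qquad f_2'=-i\epsilon\overline qf_1+izf_2.
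\end{equation}
For $\mp\Im z>0$ let $m_\pm(z)=f_2(0)/f_1(0)$, where $f$ is a nonzero
solution that is square integrable near $\pm\infty$. In the regions that
concern us, the existence and uniqueness of this quotient will be part of
the proof. The coefficients are now
\begin{equation}\label{recD}
c_1=\frac{\epsilon\overline q}2,\qquad
c_{j+1}=-\frac i2c_j'+\frac q2\sum_{\ell=1}^{j-1}c_\ell c_{j-\ell}.
\end{equation}
The next two statements are Theorems~3 and~4 of \cite{Zhang}.

\begin{theorem}\label{t2}
Let $q\in W^{N,\infty}(\mathbb R;\mathbb C)$ and $\epsilon=1$. Then, as
$|z|\to\infty$ in $\Omega^{\rm D}_{n,\mp}$,
\begin{equation}\label{expD}
m_\pm(z)=\sum_{j=1}^{N-n-1}c_j(0)z^{-j}+O(|z|^{n-N}).
\end{equation}
\end{theorem}

\begin{theorem}\label{t3}
Let $q\in W^{N,\infty}(\mathbb R;\mathbb C)$ and $\epsilon=-1$. Then
\eqref{expD} holds as well. If the constant $\alpha$ in \eqref{gamma} is
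large enough, $m_\pm$ is analytic in all of $\Omega^{\rm D}_{n,\mp}$.
\end{theorem}

The proof in \cite{Zhang} diagonalizes the system by an inductively
constructed product of gauge transformations. A second induction shows
that these preserve a symmetry, which controls the real parts of the
diagonal entries. The Weyl solution then comes from a contraction for a
nonlinear Volterra equation, and finally the coefficients are identified.

We work instead with the truncated series $p$ itself, and use only its
size and the size of its error in the Riccati equation. The obstacle to
such a direct approach is that, close to the spectrum, $\Re p$ need not
have a fixed sign, so the decay of $\exp\int p$ is not visible pointwise.
But only the $L^2$ norm of this function is needed, and Green's identity
gives that at once.

The tools are old. Bounding an $L^2$ norm by boundary values, and passing
to the limit from finite intervals, go back to Weyl \cite{Weyl}. Rotating
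Green's identity before taking real parts is familiar from the theory of
complex potentials \cite{Sims,BMEP}, and the multiplier $\overline k$ from
Laplace-transformed wave equations \cite{BH}. The Wronskian formula for a
difference of two Weyl functions is standard. So is the view of a WKB
approximation as an exact solution for a nearby potential; see Finster and
Smoller \cite{FS}, whose invariant disks for the Riccati equation are close
in spirit to Lemma~\ref{lD}. Monotone indefinite quadratic forms are a
classical tool for exponential dichotomies \cite{Coppel}. What we add is
the way these are combined in the two lemmas below.

Section~2 shows that an approximate solution of the Riccati equation is
close to the Weyl function. Section~3 applies this to the truncated series
for each of the three operators. Section~4, which is not needed for the
proofs, shows by an example that the estimate is of the right order.

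\section{Comparison lemmas}

All norms in this section are taken on $\mathbb R_+$, and derivatives are
understood almost everywhere. The first lemma is all that
Theorem~\ref{t1} requires.

\begin{lemma}\label{lS}
Let $q\in L^\infty(\mathbb R_+;\mathbb R)$,
$p\in W^{1,\infty}(\mathbb R_+;\mathbb C)$ and $\lambda=\Re k>0$. Put
$r=p'+p^2-k^2-q$, and suppose that
\[
\|q\|_\infty\le\tfrac14|k|^2,\qquad \|p+k\|_\infty\le|k|,\qquad
\|r\|_\infty\le\tfrac14\lambda|k|.
\]
Then $|m_+^{\rm S}(0,-k^2)-p(0)|\le6\|r\|_\infty/\lambda$.
\end{lemma}

\begin{proof}
The Weyl solution $\psi$ and the function $\phi(x)=\exp\int_0^xp$ solve
$y''=(k^2+q+s)y$ with $s=0$ and $s=r$, respectively. For either of them,
$E=-\Re(\overline k\,y'\overline y)$ satisfies
\begin{equation}\label{energy}
-E'=\lambda|y'|^2+\bigl(\lambda|k|^2+\lambda q+\Re(\overline ks)\bigr)|y|^2
\ge\tfrac12\lambda|k|^2|y|^2.
\end{equation}
For $y=\phi$ we have $E=-\Re(\overline kp)|\phi|^2\ge0$, because
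$|p+k|\le|k|$. For $y=\psi$ we have $E\to0$ at infinity, because
$\psi,\psi''\in L^2$ and hence $\psi\in H^2$. In both cases, integrating
\eqref{energy} gives
\[
\tfrac12\lambda|k|^2\|y\|_2^2\le E(0)\le|k|\,|y'(0)|\,|y(0)|.
\]
In particular $\psi(0)\ne0$. Normalize $\psi(0)=1$ and write $m=\psi'(0)$.
Then
\begin{equation}\label{norms}
\|\phi\|_2^2\le\frac{2|p(0)|}{\lambda|k|},\qquad
\|\psi\|_2^2\le\frac{2|m|}{\lambda|k|}.
\end{equation}
The Wronskian $W=\phi\psi'-\phi'\psi=\phi(\psi'-p\psi)$ and its derivative
$W'=-r\phi\psi$ are integrable. So $W\to0$ at infinity, and
\begin{equation}\label{wronskian}
m-p(0)=W(0)=\int_0^\infty r\phi\psi\,dx.
\end{equation}
Using $\|\phi\psi\|_1\le\frac12(\|\phi\|_2^2+\|\psi\|_2^2)$, \eqref{norms}
and $|p(0)|\le2|k|$, we obtain
\[
|m-p(0)|\le\frac{\|r\|_\infty}{\lambda|k|}\bigl(|m|+|p(0)|\bigr)
\le\frac14|m-p(0)|+\frac{4\|r\|_\infty}{\lambda}.\qedhere
\]
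\end{proof}

For Dirac operators we cannot take the Weyl solution for granted when
$\epsilon=-1$. The second lemma therefore constructs it as well.

\begin{lemma}\label{lD}
Let $q\in L^\infty(\mathbb R_+;\mathbb C)$,
$p\in W^{1,\infty}(\mathbb R_+;\mathbb C)$, $\epsilon=\pm1$ and
$\eta=-\Im z>0$. Put $r=p'+i\epsilon\overline q-2izp+iqp^2$, and suppose
that
\[
\|p\|_\infty\le\tfrac14,\qquad \|r\|_\infty\le\delta\eta
\quad\text{for some }0<\delta\le\tfrac14.
\]
Then the $L^2(\mathbb R_+)$ solutions of \eqref{dirac} form a line,
$f_1(0)\neq0$ for its nonzero elements, and
\[
|m_+(z)-p(0)|\le2\delta.
\]
If the hypotheses hold for every $z$ in an open set, with $p(x,z)$ analytic
in $z$ for each $x$, then $m_+$ is analytic in that set.
\end{lemma}

\begin{proof}
For any solution $f$ of \eqref{dirac}, put
\[
u=f_2-pf_1,\qquad h=1-\epsilon|p|^2,\qquad
V=\frac{|u|^2}{h}-\delta^2\bigl(|f_1|^2-\epsilon|f_2|^2\bigr).
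\]
We shall use the bounds $\frac{15}{16}\le h\le\frac{17}{16}$ and
$|f_2|^2\le2|u|^2+\frac18|f_1|^2$.

We first show that $V$ increases. By \eqref{dirac} and the definition of
$r$,
\[
u'=(iz-iqp)u-rf_1,\qquad
h'=-2h\Re(iqp)-2\epsilon\bigl(2\eta|p|^2+\Re(\overline pr)\bigr).
\]
The terms containing $q$ cancel in the derivative of $|u|^2/h$:
\begin{align*}
\Bigl(\frac{|u|^2}h\Bigr)'
&=\frac{2|u|^2}{h^2}\Bigl(\eta+\epsilon\eta|p|^2
+\epsilon\Re(\overline pr)\Bigr)-\frac2h\Re(rf_1\overline u)\\
&\ge\frac74\,\eta\frac{|u|^2}{h^2}
-\eta\Bigl(\frac{|u|^2}{h^2}+\delta^2|f_1|^2\Bigr)
\ \ge\ \frac12\eta|u|^2-\eta\delta^2|f_1|^2.
\end{align*}
They also cancel in Green's identity:
\[
-\bigl(|f_1|^2-\epsilon|f_2|^2\bigr)'
=2\eta\bigl(|f_1|^2+\epsilon|f_2|^2\bigr)
\ge\tfrac74\eta|f_1|^2-4\eta|u|^2.
\]
Since $4\delta^2\le\frac14$, these two inequalities give
\begin{equation}\label{mono}
V'\ge\tfrac14\eta|u|^2+\tfrac34\eta\delta^2|f_1|^2
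\ge\tfrac12\eta\delta^2|f|^2.
\end{equation}
Next, at a point where $V\le0$ we have
$|u|^2\le h\delta^2|f|^2\le\frac12|u|^2+2\delta^2|f_1|^2$, so that
$|u|\le2\delta|f_1|$. Hence, for a nonzero solution,
\begin{equation}\label{cone}
V(0)\le0\quad\Longrightarrow\quad f_1(0)\ne0\ \text{ and }\
\Bigl|\frac{f_2(0)}{f_1(0)}-p(0)\Bigr|\le2\delta.
\end{equation}

If $f\in L^2$, then $V$ is increasing and integrable, so $V(0)\le0$. Thus
\eqref{cone} gives the asserted estimate. It also shows that
$f\mapsto f_1(0)$ is injective on the space of $L^2$ solutions, which
therefore has dimension at most one.

For existence, let $L>0$ and take the solution with $f(L)=(1,p(L))$. Then
$V(L)=-\delta^2h(L)<0$, so $V(0)<0$. By \eqref{cone} we may rescale $f$ so
that $f(0)=(1,m_L)$, with $|m_L|\le1$. Integrating \eqref{mono},
\[
\tfrac12\eta\delta^2\int_0^L|f|^2\,dx\le-V(0)\le2\delta^2.
\]
By Fatou's lemma, every limit point $m$ of $m_L$ as $L\to\infty$ gives an
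$L^2$ solution with initial value $(1,m)$. This proves existence, and
uniqueness then shows that $m_L\to m_+$. Under the last hypothesis of the
lemma, the $m_L$ are analytic in $z$ and bounded by $1$, so their pointwise
limit is analytic by Vitali's theorem.
\end{proof}

\section{Proof of theorems}

Under either recursion, induction gives $c_j\in W^{N+1-j,\infty}$ for
$1\le j\le N$. Thus $c_1,\dots,c_N$ and their first derivatives are
bounded.

\subsection{The Schr\"odinger operator}

\begin{proof}[Proof of Theorem~\ref{t1}]
Take $p=-k+\sum_{j=1}^Nc_jk^{-j}$. The recursion \eqref{recS} says exactly
that the coefficients of $k^0,k^{-1},\dots,k^{1-N}$ in $r=p'+p^2-k^2-q$
vanish. Hence
\[
\|p+k\|_\infty=O(|k|^{-1}),\qquad\|r\|_\infty=O(|k|^{-N}).
\]
In $\Omega^{\rm S}_{n,+}$ we have $1/\Re k=O(|k|^n)$ by \eqref{gamma}. So
Lemma~\ref{lS} applies for large $|k|$, and
\[
m_+^{\rm S}(0,-k^2)-p(0)=O\Bigl(\frac{|k|^{-N}}{\Re k}\Bigr)=O(|k|^{n-N}).
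\]
The terms of $p(0)$ with $j\ge N-n$ are also $O(|k|^{n-N})$.
\end{proof}

\subsection{The self-adjoint Dirac operator}

\begin{proof}[Proof of Theorem~\ref{t2}]
The argument works for both values of $\epsilon$. Take
$p=\sum_{j=1}^Nc_jz^{-j}$. By \eqref{recD}, the coefficients of
$z^0,z^{-1},\dots,z^{1-N}$ in $r=p'+i\epsilon\overline q-2izp+iqp^2$
vanish. So there is $K\ge1$, independent of $\gamma_n$, such that on all of
$\mathbb R$
\begin{equation}\label{K}
|p|\le K|z|^{-1},\qquad|r|\le K|z|^{-N}\qquad(|z|\ge1).
\end{equation}
In $\Omega^{\rm D}_{n,-}$ the number $\delta=K|z|^{-N}/|\Im z|$ is
$O(|z|^{n-N})$, and so tends to zero. For large $|z|$, Lemma~\ref{lD} gives
$m_+(z)=p(0)+O(|z|^{n-N})$. Dropping the terms with $j\ge N-n$ yields
\eqref{expD} for $m_+$.

To treat $m_-$, replace $f(x)$, $q(x)$, $p(x)$, $z$ by $f(-x)$, $-q(-x)$,
$p(-x)$, $-z$. This preserves \eqref{dirac}, turns $m_-$ into $m_+$, and
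replaces $r(x)$ by $-r(-x)$. Lemma~\ref{lD} therefore applies in the same
way for $z\in\Omega^{\rm D}_{n,+}$.
\end{proof}

\subsection{The non-self-adjoint Dirac operator}

\begin{proof}[Proof of Theorem~\ref{t3}]
The expansion has just been proved. For analyticity, put $R=2^{n+2}K$ and
$\eta=-\Im z$. By \eqref{K} and $n\le N-1$, Lemma~\ref{lD} applies with the
above $p$ and $\delta=\frac14$ throughout the open set
\[
U_1=\{z:|z|>R,\ \eta>(1+|z|)^{-n}\}.
\]
It also applies with $p=0$, $r=i\epsilon\overline q$ and $\delta=\frac14$
throughout
\[
U_2=\{z:\eta>4\|q\|_\infty\}.
\]
So $m_+$, whose definition does not involve $p$, is analytic in
$U_1\cup U_2$. This union contains $\Omega^{\rm D}_{n,-}$ as soon as
$\alpha\ge\max\{1,\,4(1+R)^n\|q\|_\infty\}$. The same reflection as before
gives the statement for $m_-$.
\end{proof}

\section{An example and an open problem}

The proof of Theorem~\ref{t1} is uniform for $q$ in bounded subsets of
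$W^{N,\infty}$. In this uniform sense the remainder cannot be improved. To
see this, fix $A>\beta$, let $\omega\to+\infty$, and take
\[
q(x)=\omega^{-N}\cos2\omega x,\qquad k=\lambda+i\omega,\qquad
\lambda=A\omega^{-n}.
\]
These potentials are bounded in $W^{N,\infty}$, and
$k\in\Omega^{\rm S}_{n,+}$. With $p=-k$, identity \eqref{wronskian} reads
$m+k=-\int_0^\infty qe^{-kx}\psi\,dx$. The function $w=\psi-e^{-kx}$
vanishes at $0$ and solves $-w''+(q+k^2)w=-qe^{-kx}$. Since
$\Im k^2=2\lambda\omega$, the resolvent bound for the Dirichlet operator
gives $\|w\|_2\le\|qe^{-kx}\|_2/(2\lambda\omega)$. Therefore
\[
m+k=-\frac{\omega^{-N}}4\Bigl(\frac1\lambda+\frac1{\lambda+2i\omega}\Bigr)
+O\Bigl(\frac{\omega^{-2N-1}}{\lambda^2}\Bigr)
=-\frac{\omega^{n-N}}{4A}\bigl(1+O(\omega^{-1})\bigr).
\]
On the other hand, $c_j$ is a polynomial in $q,\dots,q^{(j-1)}$ without
constant term, so $c_j(0)k^{-j}=O(\omega^{-N-1})$ for $1\le j\le N$. The
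remainder in Theorem~\ref{t1} thus has exact order $|k|^{n-N}$ along this
family.

Zhang \cite{Zhang} asks how the growth of an unbounded potential limits the
admissible rate of approach to the spectrum; one class of such potentials
is treated in \cite{KKZ}. We do not answer this question. Inequality
\eqref{energy} uses only a lower bound for $q$, but for growing $q$ the
truncated series would have to be replaced by a better approximation $p$.

\end{document}
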